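# Fragmentation functions for quarks, antiquarks and gluons to all orders at large $n_f$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present closed expressions for the $u,\bar u,d,\bar d$ and gluon fragmentation functions in terms of deep-inelastic structure functions and the flavor-singlet fragmentation function. They hold to all orders in $\alpha_s$ for a large number $n_f$ of flavors, and need no input parameterization and no parton densities. They rest on a calculation of the leading-$n_f$ semi-inclusive coefficient functions at every order, with full dependence on $x$ and $z$, in all channels that survive in hadron–antihadron and proton–neutron differences. Previous results with this dependence stop at third order. The series has no $1/Q$ ambiguity, but it has a $\ln Q^2/Q^2$ ambiguity that is absent from its inclusive counterpart. No fit to data is performed.

## 1. Introduction

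Identified hadrons are a main probe of the flavor and spin content of the nucleon, and their use requires that quark and antiquark fragmentation be known separately. De Florian, Sassot and Stratmann achieved this separation at next-to-leading order (NLO) by adding semi-inclusive deep-inelastic scattering (SIDIS) and proton–proton data to those from $e^+e^-$ annihilation [1]. They needed a functional form, relations among flavors and external parton densities. Such fits have since reached NNLO [2], including a fit to charge asymmetries alone [3].

All these analyses truncate a perturbative series at the low scales of the SIDIS data. The coefficient functions are known at NLO [4], NNLO [5, 6] and N³LO [7, 8]; in [8] the $C_Fn_f^2$ term was also checked with fermion bubbles. Beyond third order we know of results only near threshold [9, 10] and for the inclusive case, whose large-$n_f$ limit is in [11]. The work closest to ours is by Dasgupta, Smye and Webber [12]. They gave the four-dimensional matrix element for a massive gluon and derived the $1/Q^2$ corrections in a Breit-frame variable, which differs from the $z$ used in the fits.

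Below we obtain the leading-$n_f$ $\overline{\rm MS}$ coefficient functions at every order, for the fragmentation of the primary quark, the gluon and secondary quarks. We then solve for the fragmentation functions. The bubble-chain method is standard [13], and secondary quarks were treated for $e^+e^-$ annihilation in [14]. The use of $x$-integrated charge differences goes back to the parton model [15], and that of non-singlet and isospin combinations at higher orders to [16]. Derivations are in the appendix.

## 2. Coefficient functions and results

We assume collinear factorization, photon exchange and massless quarks, and set all scales to $Q$. We write
$$a=\frac{\alpha_s}{4\pi},\quad b=-\frac{2n_f}{3},\quad \bar x=1-x\ \text{etc.},\quad D_q^\pm=D_q\pm D_{\bar q},\quad D_\Sigma=\frac1{2n_f}\sum_qD_q^+ .$$
The structure functions are $F_T=2F_1$ and $F_L=F_2/x-2F_1$, and $z=P\cdot P_h/P\cdot q$. Moments are taken with $x^{N-1}z^{M-1}$, for integers $N\ge1$ and $M\ge2$. For $C_i$ below, $M=1$ is also allowed and gives the inclusive non-singlet coefficient.

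The limit $n_f\to\infty$ is taken at fixed $ba$. Flavor sums count as $O(n_f)$, except those over $D_q^-$, which are carried by the few valence flavors of $h$. For $i=T,L$ we then have
$$F_i^h=\sum_{j=q,\bar q}f_j\Big[K_{i,j}D_j+e_j^2\big(C_i^gD_g+C_i^\Sigma D_\Sigma\big)\Big]+F_i^0+O(n_f^{-2}),\qquad K_{i,j}=e_j^2C_i+X_i. \tag{1}$$
Here $f_j$ are the parton densities. The term $F_i^0$ is the same for $h$ and $\bar h$ and, by isospin, for proton and neutron, so it will drop out.

The coefficients are built from the series
$$\mathcal S[\mathcal B,\gamma]=2C_F\sum_{n\ge1}\frac{a^nb^{n-1}}{n}\left\{\frac{d^n}{du^n}\Big[u\,e^{5u/3}\mathcal B(u)\Big]_{u=0}+\frac{\gamma^{(n)}(0)}{n!}\right\}. \tag{2}$$
For the primary quark our result is
$$C_T=1+\mathcal S[\mathcal B_T,\gamma_N+\gamma_M],\qquad C_L=\mathcal S[\mathcal B_L,0], \tag{3}$$
$$\begin{aligned}
\mathcal B_T&=\frac{2\pi(\chi_M-\chi_1)}{u\sin\pi u}+\frac{\chi_M}{u}\left\{2\sigma_N-\phi_N\left[\frac1M+\frac1{M+1}+\eta_N\Big(1-\frac{u(1-u)}{M(M+1)}\Big)\right]\right\},\\
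\mathcal B_L&=\frac{4\phi_N\chi_M}{(N+1+u)(M+1)},
\end{aligned} \tag{4}$$
where
$$\phi_N=\frac{\Gamma(N+u)}{\Gamma(N)\Gamma(1+u)},\quad \chi_M=\frac{\Gamma(M+2)\Gamma(1-u)}{\Gamma(M+2-u)},\quad \sigma_N=\sum_{j=1}^N\frac{\phi_j}{j+u},\quad \eta_N=\frac1{(N+u)(N+1+u)}.$$
With $B$ the Euler beta function,
$$\begin{gathered}
\gamma_N(t)=\nu(t)\int_0^1d\xi\,(\xi^{N-1}-1)\,p_t(\xi),\\
p_t(\xi)=\xi^t\Big[\frac{2\xi}{\bar\xi}+(1+t)^2\bar\xi\Big],\qquad \nu(t)=\frac{\sin\pi t}{6\pi t\,B(2+t,2+t)}.
\end{gathered} \tag{5}$$

In momentum fractions, (4) is the distribution
$$\begin{aligned}
\mathcal B_i(x,z)&=\frac{\sin\pi u}{\pi u}\,x^u(\bar x\bar z)^{-1-u}H_i-\delta_{iT}\frac{2\pi\chi_1}{u\sin\pi u}\,\delta(\bar x)\delta(\bar z),\\
H_T&=2xz^2\Phi+2z\bar z+\frac{\bar z^2}{1-u}+\bar x(z^2+\bar z^2)\big[(\bar x-ux)\Phi+u\big],\\
H_L&=4z\bar x\bar z\big[(1+u)x\Phi-u\big],\qquad \Phi=1-\sum_{j\ge1}u^j\,{\rm Li}_j(\bar x).
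\end{aligned} \tag{6}$$
Only classical polylogarithms of $1-x$, logarithms and endpoint distributions therefore occur in it, at any order.

The gluon coefficient gets no correction beyond NLO in this limit: $C_i^g$ is the $n=1$ term of $\mathcal S[\mathcal G_i,\delta_{iT}\gamma^g]$. For secondary quarks,
$$\begin{aligned}
C_T^\Sigma={}&\mathcal S\big[\omega(0)\mathcal G_T+\Delta(0)\mathcal G_\parallel,\ \omega\gamma^g+\Delta\gamma^\parallel\big]-\omega(ba)\,C_T^g-\frac{2C_F}{b}\gamma^g(0)\big[\omega(ba)-\omega(0)\big],\\
C_L^\Sigma={}&\mathcal S\big[\omega(0)\mathcal G_L,0\big]-\omega(ba)\,C_L^g .
\end{aligned} \tag{7}$$
With $m=M-u$, the functions of $u$ are
$$\begin{aligned}
\mathcal G_T&=\frac{2\phi_N\eta_N-4\sigma_N-4\pi/\sin\pi u}{(m-1)m(m+1)}-\frac{2\phi_N}{u\,m(m+1)}+\frac{\phi_N}{m+1}\Big[\eta_N-\frac1{u(1-u)}\Big],\\
\mathcal G_L&=\frac{4\phi_N}{(N+1+u)\,m(m+1)},\qquad \mathcal G_\parallel=\frac{2\phi_N}{(1-u)(m-1)m}.
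\end{aligned} \tag{8}$$
The functions of $t$ are
$$\begin{gathered}
\gamma^g=\nu\int_0^1d\xi\,\bar\xi^{M-1}p_t(\xi),\qquad \gamma^\parallel=-2t\,\nu\,B(M-1,2+t),\\
\omega_\parallel=\frac{2B(M+1+t,2+t)}{B(2+t,2+t)},\qquad \omega=\frac{B(M+t,1+t)}{2B(2+t,2+t)}-\frac{\omega_\parallel}{2(1+t)},\qquad \Delta=\omega_\parallel-\omega .
\end{gathered} \tag{9}$$
The last coefficient is
$$X_i(x,z)=\Big(\sum_qe_q^2\Big)\frac{4a^2\,C_{qq}^{i,\rm PS}(x,z)}{\big[1+ba\,(\ln(z/x)-5/3)\big]^2}, \tag{10}$$
where $C_{qq}^{i,\rm PS}$ is the coefficient of $(\alpha_s/2\pi)^2\sum_qe_q^2$ in the $q\to q$ channel, given in [5].

We can now solve for the fragmentation functions. Let $A_p$ and $A_n$ be the $N=1$ moments of $F_T^h-F_T^{\bar h}$ on proton and neutron. Charge conjugation turns (1) into $\sum_q(f_q-f_{\bar q})K_{T,q}D_q^-$. At $N=1$ the factors $f_q-f_{\bar q}$ are the valence numbers, so
$$D_u^-=\frac{2A_p-A_n}{3K_{T,u}(1,M)},\qquad D_d^-=\frac{2A_n-A_p}{3K_{T,d}(1,M)}. \tag{11}$$
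This holds for pions, kaons, protons and charged hadrons alike, and assumes no flavor symmetry.

For the charge sums we use isospin. The inclusive difference $(F_T)_{p-n}$ equals $\frac13(f_u+f_{\bar u}-f_d-f_{\bar d})C_T(N,1)$. The parton densities therefore cancel, at any $N$, in
$$R_i^h\equiv C_T(N,1)\frac{(F_i^h+F_i^{\bar h})_{p-n}}{(F_T)_{p-n}}=3\big(K_{i,u}D_u^+-K_{i,d}D_d^+\big)+2C_i^gD_g+2C_i^\Sigma D_\Sigma .$$
Let $\tilde h$ be the image of $h$ under $u\leftrightarrow d$, which is $\pi^-,K^0,n$ for $h=\pi^+,K^+,p$. Then
$$Y_i\equiv R_i^h+R_i^{\tilde h}-4C_i^\Sigma D_\Sigma=C_i(D_u^++D_d^+)+4C_i^gD_g,$$
and we find
$$D_u^+-D_d^+=\frac{R_T^h-R_T^{\tilde h}}{3(K_{T,u}+K_{T,d})},\qquad D_u^++D_d^+=\frac{C_L^gY_T-C_T^gY_L}{\mathcal D},\qquad D_g=\frac{C_TY_L-C_LY_T}{4\mathcal D}. \tag{12}$$
The determinant is a non-zero series:
$$\mathcal D=C_TC_L^g-C_LC_T^g=\frac{8C_Fa}{(N+1)M(M+1)}+O(a^2).$$

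Equations (11) and (12) fix $D_u,D_{\bar u},D_d,D_{\bar d}$ up to $O(n_f^{-2})$ and $D_g$ up to $O(n_f^{-1})$. Apart from $\alpha_s$, the only outside input is $D_\Sigma$, the combination best measured in $e^+e^-$ annihilation.

The coefficient functions agree with earlier work in the following limits.

- The $n=1$ term of (3) is the NLO result [4].
- The quantity $2C_Fa\,\gamma_N(ba)$ is the large-$n_f$ anomalous dimension of [17].
- At $N=M=1$, $\mathcal B_L=-\mathcal B_T=4/[(1-u)(4-u^2)]$, as the Adler sum rule requires.
- At $M=1$, the residues at $u=1,2$ reproduce the $N$ dependence of the power corrections to $F_2$ in [18].
- At second order and large $L=\ln N+\gamma_E$, $C_T$ contains $-(\alpha_s/\pi)^2C_Fn_f\{L^3/36+L^2[S_1(M)/12-1/(24M(M+1))+5/36]\}$, as in [10]. Here $S_1(x)=\psi(1+x)+\gamma_E$.
- The poles subtracted from $C_T^\Sigma$ give the two-loop time-like pure-singlet splitting function $2C_Fba^2[(\omega\gamma^g+\Delta\gamma^\parallel)'-2\gamma^g\omega']_{t=0}$. At $M=2,3$ this is $-64/27$ and $-4391/5400$ times $C_Fn_fa^2$, in agreement with [19].

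The all-order result also shows how the series diverges. For $ba>0$, (2) is the formal expansion of $(2C_F/b)\int_0^\infty du\,e^{-u/ba}[e^{5u/3}\mathcal B+\dots]$, where the terms generated by $\gamma$ are regular at $u\neq0$. A pole at $u_0>0$ gives an ambiguity $(\Lambda^2/Q^2)^{u_0}$, with $1/ba=\ln(Q^2/\Lambda^2)$. All such poles of (4) and (8) lie at integers, and (10) produces none at fixed $z$. There is thus no $1/Q$ ambiguity.

Near $u=1$ we have $\chi_M\simeq(M+1)[1/(1-u)-S_1(M)]$, $\phi_N\to N$ and $\sigma_N\to N+1-S_1(N+1)$. Hence
$$\begin{gathered}
\mathcal B_T\simeq\frac{2(M-1)}{(1-u)^2}+\frac{\rho}{1-u},\qquad \mathcal B_L\simeq\frac{4N}{(N+2)(1-u)},\\
\rho=2(M+1)\big[N+2-S_1(M)-S_1(N+1)\big]-N\Big[2+\frac1M+\frac{M+1}{(N+1)(N+2)}\Big].
\end{gathered} \tag{13}$$
The leading ambiguity of $C_T$, and through (11) of $D_q-D_{\bar q}$, is therefore proportional to
$$\frac{\Lambda^2}{Q^2}\Big[2(M-1)\Big(\ln\frac{Q^2}{\Lambda^2}-\frac53\Big)+\rho\Big]. \tag{14}$$
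The logarithm acts as a rescaling of $z$. It appears neither in the inclusive case nor in the variable of [12], so the transverse correction found there cannot be carried over to the fits. The longitudinal residue is the same as in [12].

As an example, the lowest moment of $C_T$ entering (11) has
$$u\mathcal B_T=\frac{\chi_2}3\Big[\frac{2\pi u}{\sin\pi u}+\frac{(1-u)(4+3u)}{(1+u)(2+u)}\Big],\qquad \gamma_1+\gamma_2=-\frac{4\nu}{3+t}.$$
Taylor expansion gives
$$C_T(1,2)=1+2C_Fa\big[1.722+7.523\,ba+23.88\,(ba)^2+106.5\,(ba)^3+599.2\,(ba)^4+\dots\big]. \tag{15}$$
The last two terms shown are of N⁴LO and N⁵LO. The customary replacement $b\to11-2n_f/3=9$, at $\alpha_s=0.3$, gives successive corrections of 11, 10, 7, 7 and 8 per cent. This suggests that at fixed-target scales the series stops improving near the order now available. The replacement is only a model, however. The complete N³LO correction to COMPASS multiplicities is smaller, about 2 per cent in the median [8].

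These results do not replace a global fit. Terms subleading in $n_f$ matter in real QCD, so in practice our terms of order $a^4$ and higher should be added to the complete N³LO coefficients. Equation (11) needs the whole $x$ range, (12) needs longitudinal data on both nucleons, and neither determines $D_s^-$.

## Appendix. Derivation

### A.1. Diagrams

Treat a gluon with any number of quark bubbles as a single line, each of whose ends counts as $n_f^{-1/2}$. In a squared diagram, color requires at least two ends on the incoming quark line. Any other quark loop has $j\ge2$ ends and counts at most as $n_f^{1-j/2}$. Gluon self-couplings and ghost loops are suppressed. At order $1/n_f$ there is thus one chain of loops, with both ends on the incoming line. Incoming gluons contribute only to $F_i^0$. There are three ways to attach the photons.

**One photon on a loop.** The loop vanishes by Furry's theorem unless it contains the fragmenting quark. In that case it is weighted by $\sum e_qD_q^-$ and loses its factor $n_f$.

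**Both photons on the same loop.** A space-like photon cannot decay, so an uncut gluon must join this loop to the incoming line on each side of the cut. If a quark of the loop fragments, the result belongs to $F_i^0$. If the scattered incoming quark fragments, both gluons have virtuality $(p-p')^2=-Q^2z/x$, where $p$ and $p'$ are its initial and final momenta. This virtuality is fixed and non-zero, and $\gamma^*g^*\to q\bar q$ is finite. The bubbles then only replace each factor $a$ by $a/[1+ba(\ln(z/x)-5/3)]$, which gives (10). At fixed $z$, $x\to0$ is the real-photon limit, where the growth is logarithmic, so the $N=1$ moment exists.

**Both photons on the incoming line.** These are the NLO diagrams with a dressed gluon, which we now compute.

### A.2. One chain in $4-2\varepsilon$ dimensions

The bare coupling is $\hat a=a/(1+ba/\varepsilon)$. Inserting $n-1$ bubbles multiplies the propagator by $(b\hat aU/\varepsilon)^{n-1}(-Q^2/k^2)^u$, where
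$$U=6e^{\gamma_E\varepsilon}\Gamma(1+\varepsilon)B(2-\varepsilon,2-\varepsilon)=1+\tfrac53\varepsilon+\dots,\qquad u=(n-1)\varepsilon .$$
Terms in $k^\rho k^\sigma$ drop by current conservation. With $v=u+\varepsilon$, the bare sum has the form
$${\rm Ch}[W]=2C_Fe^{\gamma_E\varepsilon}\sum_{n\ge1}\hat a^n(bU/\varepsilon)^{n-1}\,W(\varepsilon,v=n\varepsilon). \tag{A1}$$
To find $W$ we use
$$\frac1{(-k^2)^{1+u}}=\frac1{\Gamma(-u)\Gamma(1+u)}\int_0^\infty\frac{d\lambda^2\,(\lambda^2)^{-1-u}}{\lambda^2-k^2},\qquad -1<u<0,$$
and continue analytically. The sum over cuts of the chain is then an integral over the emission of a gluon of mass $\lambda$.

For $\gamma^*(q)+q(p)\to q(p')+g(k)$, with partonic $x$ and $z$, put $\lambda^2=Q^2w\bar x\bar z/x$ and $y=1-\bar xw$. Then
$$s_1=(p+q)^2=\frac{Q^2\bar x}{x},\qquad s_2=(p-k)^2=-\frac{Q^2\bar zy}{x},\qquad s_3=(p-p')^2=-\frac{Q^2z}{x}.$$
The transverse momentum is $k_T^2=Q^2z\bar x\bar z\bar w/x$, so $0<w<1$. Phase space gives $dz\,(k_T^2/Q^2)^{-\varepsilon}/\Gamma(1-\varepsilon)$.

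Let $\kappa=-s_1s_2-Q^2\lambda^2$. The trace contracted with $-g^{\mu\nu}$ for both bosons is, in units of $8(1-\varepsilon)$,
$$(1-\varepsilon)\kappa\Big(\frac1{s_1^2}+\frac1{s_2^2}\Big)+\frac{2\,[s_3(Q^2-\lambda^2)-\varepsilon\kappa]}{s_1s_2}.$$
A longitudinal photon has effective polarization $2xp^\mu/Q$ and gives $2xz/y^2$. Adding this to the trace gives the sum over the $2(1-\varepsilon)$ transverse photons. A longitudinal gluon has effective polarization $\lambda p^\rho/p\cdot k$ and gives $2zw/(\bar x\bar z)$. By the Dirac equation it does not contribute to $F_L$.

With the Born term normalized to $\delta(\bar x)\delta(\bar z)$, the emission kernels are thus $h/(\bar x\bar z)$, with
$$\begin{gathered}
h_T=\frac{2xz^2}{y}+2z\bar z+\bar w\Big[\frac{\bar x^2(z^2+\bar z^2)}{y^2}+\bar z^2-\varepsilon\Big(\bar z-\frac{\bar x}y\Big)^2\Big],\\
h_L=\frac{4(1-\varepsilon)xz\bar x\bar z}{y^2},\qquad h_\parallel=2zw .
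\end{gathered} \tag{A2}$$
Here $h_\parallel$ is the longitudinal-gluon part of $h_T$. At $\varepsilon=0$, $h_T$ and $h_L$ agree with equation (4.1) of [12]. The mass integral gives
$$W^{\rm real}=\frac{x^vz^{-\varepsilon}(\bar x\bar z)^{-1-v}}{\Gamma(1+u)\Gamma(1-v)}\langle h\rangle,\qquad \langle h\rangle=\int_0^1\frac{dw\,w^{-1-u}\bar w^{-\varepsilon}}{B(-u,1-\varepsilon)}\,h. \tag{A3}$$
By Euler's integral,
$$\langle y^{-r}\rangle={}_2F_1(r,-u;1-v;\bar x),\qquad \langle\bar wy^{-r}\rangle=\frac{1-\varepsilon}{1-v}\,{}_2F_1(r,-u;2-v;\bar x). \tag{A4}$$

Quark self-energies are scaleless. The vertex diagram adds $V\delta(\bar x)\delta(\bar z)$ to $W_T$, where in Feynman parameters
$$\begin{aligned}
V&=\frac2{\Gamma(1+u)}\int_{\alpha+\beta<1}\!d\alpha\,d\beta\,\frac{(1-\alpha-\beta)^u}{(\alpha\beta)^v}\Big[(1-\varepsilon)^2\Gamma(v)-\Gamma(1+v)\frac{\bar\alpha\bar\beta-\varepsilon\alpha\beta}{\alpha\beta}\Big]\\
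&=-\frac{2\Gamma(1+v)\Gamma(1-v)^2}{v^2\,\Gamma(3-v-\varepsilon)}\Big[(1-\varepsilon)(2-\varepsilon)+\varepsilon v(2-\varepsilon-v)\Big].
\end{aligned} \tag{A5}$$

### A.3. The limits $\varepsilon=0$ and $v\to0$

At $\varepsilon=0$ we have $\langle1/y\rangle=\Phi$, $\langle1/y^2\rangle=(1+u)\Phi-u/x$ and $V=-2\pi\chi_1/(u\sin\pi u)$. Using $\bar x\bar w=y-x$, we obtain $W_i(0,u)=\mathcal B_i$ in the form (6).

For the moments we trade $w$ for $y$ and write
$$\frac{h_T}{\bar x\bar z}=\frac{z^2}{\bar z}\Big[\frac{2x}{\bar xy}+\frac{y-x}{y^2}\Big]+\frac{2z}{\bar x}+\bar z\Big[\frac{y-x}{y^2}+\frac{y-x}{\bar x^2}\Big],\qquad \frac{h_\parallel}{\bar x\bar z}=\frac{2z}{\bar z}\Big[\frac1{\bar x}-\frac{y-x}{\bar x^2}\Big].$$
The $z$ integral, with weight $z^{M-1}\bar z^{-u}$, factorizes. For $z^2/\bar z$, $z$ and $\bar z$ it gives $-\chi_M/u$, $\chi_M/(M+1)$ and $(1-u)\chi_M/[M(M+1)]$. What remains is
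$$J[f]=\int_0^1\frac{dy\,\bar y^{-1-u}}{\Gamma(-u)\Gamma(1+u)}\int_0^ydx\,x^{N-1+u}f,\qquad J[x^ry^s]=\frac{\phi_{N+r+s+1}}{N+r+u}.$$
In particular $J[x/y^2]=\phi_N/(N+1+u)$ and $J[(y-x)/y^2]=\phi_N\eta_N$. Expanding the other terms in $x$ gives
$$\begin{aligned}
J\Big[\frac1{\bar x}\Big]&=\sum_{j\ge N}\frac{\phi_j}j=-\frac{\phi_N}u,\\
J\Big[\frac{y-x}{\bar x^2}\Big]&=\sum_{j\ge N}\frac{(j+1-N)\phi_j}{j(j+1)}=-\frac{\phi_N}{u(1-u)},\\
J\Big[\frac x{\bar xy}\Big]&=\sum_{j>N}\frac{\phi_j}{j+u}=-\frac\pi{\sin\pi u}-\sigma_N .
\end{aligned}$$
The first two sums telescope, since $\phi_{j+1}=(1+u/j)\phi_j$. The third follows by integrating $\sum_j\phi_j\xi^{j-1}=\bar\xi^{-1-u}$ against $\xi^u$. Collecting terms gives (4).

The gluon carries the fraction $\bar z$. We denote by $W^g$ the moments of (A3) with $\bar z^{M-1}$ in place of $z^{M-1}$. The same integrals give $W^g(0,u)=\mathcal G$ as in (8).

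Near $\varepsilon=v=0$, the moments are singular only through $\bar x^{-1-v}=-\delta(\bar x)/v+[1/\bar x]_++O(v)$ and its analogue in $z$. At $v=0$, both hypergeometric functions needed for $h_T$ equal $x^{-\varepsilon}$. Hence $z^{-\varepsilon}\langle h_T\rangle$ equals $\bar x\,p_{-\varepsilon}(x)$ at $z=1$ and $\bar z\,p_{-\varepsilon}(z)$ at $x=1$. At $x=z=1$ it equals 2 for all $v$.

The real and virtual coefficients of $\delta(\bar x)\delta(\bar z)$, multiplied by $\Gamma(1-\varepsilon)$, have the singular part
$$\frac2{v^2}\big[1-vS_1(-\varepsilon)\big]-\frac2{v^2}\Big[1+vS_1(2-\varepsilon)+\frac{v\varepsilon}{1-\varepsilon}\Big]=\frac2v\int_0^1d\xi\Big[p_{-\varepsilon}(\xi)-\frac2{\bar\xi}\Big].$$
The double pole cancels. So $vW_T$ is analytic at the origin, and
$$vW_T\big|_{v=0}=-\frac1{\Gamma(1-\varepsilon)}\int_0^1d\xi\,(\xi^{N-1}+\xi^{M-1}-2)\,p_{-\varepsilon}(\xi). \tag{A6}$$
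For $W_T^g$ and $W^g_\parallel$ only the endpoint $x=1$ contributes. The integral in (A6) is then replaced by $\int\bar\xi^{M-1}p_{-\varepsilon}$ and by $2\varepsilon B(M-1,2-\varepsilon)$, respectively. Neither $W_L$ nor $W_L^g$ has a pole.

### A.4. Renormalization

Following [13], expand the analytic function
$$e^{\gamma_E\varepsilon}U^{v/\varepsilon-1}\,vW(\varepsilon,v)=\sum_{r\ge0}w_r(\varepsilon)v^r .$$
With $\theta=ba/(\varepsilon+ba)$, equation (A1) becomes
$${\rm Ch}[W]=\frac{2C_F}b\Big[w_0(\varepsilon)\ln\Big(1+\frac{ba}\varepsilon\Big)+\sum_{r\ge1}w_r(\varepsilon)\,\varepsilon^r\sum_{n\ge1}n^{r-1}\theta^n\Big].$$
The inner sum is a polynomial of degree $r$ in $\theta/(1-\theta)=ba/\varepsilon$, with leading coefficient $(r-1)!$. The terms with $r\ge1$ therefore tend to $(r-1)!\,w_r(0)(ba)^r$. Expanding the logarithm, we find that the $\varepsilon^0$ term of ${\rm Ch}[W]$ is
$$\mathcal S\big[W(0,u),\,-w_0(-t)\big]. \tag{A7}$$

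The counterterms of the quark distributions and quark fragmentation functions are pure poles of order $1/n_f$. They multiply only the Born term, so they remove the poles and leave (A7) unchanged. Since $e^{\gamma_E\varepsilon}/[U\Gamma(1-\varepsilon)]=\nu(-\varepsilon)$, equations (A6) and (A7) give (3) and (5).

It remains to treat fragmentation of the chain itself. For $n=1$ the gluon fragments, with the bare function $D_g^0$. For $n\ge2$ only cut bubbles contribute, because on-shell bubbles are scaleless.

In the rest frame of $k$, a cut bubble is proportional to $\delta^{ij}-\hat n^i\hat n^j$, where $\hat n$ is the direction of its quark $k_1$. Let $\xi=p\cdot k_1/p\cdot k$. After azimuthal integration the tensor is diagonal, with weights
$$(\xi\bar\xi)^{-\varepsilon}\Big[1-\frac{2\xi\bar\xi}{1-\varepsilon}\Big]\quad\text{and}\quad4(\xi\bar\xi)^{1-\varepsilon}$$
for transverse and longitudinal gluons. Both integrate to $4B(2-\varepsilon,2-\varepsilon)$. Counting quark and antiquark, their normalized moments are $\omega(-\varepsilon)$ and $\omega_\parallel(-\varepsilon)$ of (9).

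We add and subtract the $n=1$ term, for which $W^g_\parallel=0$. The total is
$$D_\Sigma\,{\rm Ch}\big[\omega(-\varepsilon)W_i^g+\delta_{iT}\Delta(-\varepsilon)W_\parallel^g\big]+2C_Fa\,e^{\gamma_E\varepsilon}W_i^g(\varepsilon,\varepsilon)\,E(\varepsilon), \tag{A8}$$
where
$$(1+ba/\varepsilon)\,E(\varepsilon)=D_g^0-\omega(-\varepsilon)D_\Sigma .$$
For $i=L$ the first term of (A8) is finite and there is no Born term, so $E$ must be regular at $\varepsilon=0$. In the $\overline{\rm MS}$ scheme $D_g^0-D_g$ consists of pure poles. The regular part of the last equation is therefore
$$(\varepsilon+ba)E(\varepsilon)-ba\,E(0)=\varepsilon\big[D_g-\omega(-\varepsilon)D_\Sigma\big].$$
This is an identity of power series in $\varepsilon$ and $ba$. Setting $\varepsilon=-ba$, and separately differentiating at $\varepsilon=0$, gives
$$E(0)=D_g-\omega(ba)D_\Sigma,\qquad ba\,E'(0)=\big[\omega(ba)-\omega(0)\big]D_\Sigma .$$
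The factor multiplying $E$ in (A8) is $-2C_Fa\,\delta_{iT}\gamma^g(0)/\varepsilon+C_i^g+O(\varepsilon)$. Taking the $\varepsilon^0$ term of (A8) with the help of (A7) gives $C_i^gD_g+C_i^\Sigma D_\Sigma$, with $C_i^\Sigma$ as in (7). This completes the derivation of (1)–(10).
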